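\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{prop}{Proposition}

\title{A short proof of implicit representation\\ for $F_{t,p}$-free bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of graphs admits an implicit representation if the vertices of its $n$-vertex members can be given labels of $O(\log n)$ bits from which adjacency can be read off. Alecu, Alekseev, Atminas, Lozin and Zamaraev proved that $F_{t,p}$-free bipartite graphs form such a class. We give a short, self-contained proof of their theorem. It rests on one double count and on the choice of an edge with the largest degree sum. For $F_{t,t}$-free bipartite graphs it yields explicit labels of $(4t-1)\lceil\log n\rceil+4$ bits, where the original argument yields $O(t^3\log n)$. The linear dependence on $t$ is best possible.
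\end{abstract}

{\it Keywords}: Implicit representation; Bipartite graph; Hereditary class; Forbidden induced subgraph

\section{Introduction}

One way to store a graph is to distribute it among its vertices: each vertex receives a binary label, and a decoder, fixed in advance for a whole class of graphs, decides from two labels alone whether their owners are adjacent. If $O(\log n)$ bits per label suffice for the $n$-vertex graphs in the class, then the class admits an {\it implicit representation} \cite{KNR}. Such a class has at most factorial speed, i.e.\ it contains $2^{O(n\log n)}$ labelled graphs on $n$ vertices. The converse fails even for hereditary classes of bipartite graphs \cite{HH}.

Among the classes of bipartite graphs with a single forbidden induced subgraph, those of at most factorial speed were determined in \cite{Allen,P7}. They include the $F_{t,p}$-free bipartite graphs (see Figure~\ref{fig:F}). Alecu, Alekseev, Atminas, Lozin and Zamaraev \cite[Section~4.1]{source} proved that these classes admit an implicit representation for all $t$ and $p$. Two special cases had been settled before: graphs with no unbalanced induced $2K_{1,2}$ \cite{quasi}, and subclasses that also exclude a fixed chain graph \cite{HWZ}.

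The proof in \cite{source} has three stages. The first finds a vertex with $O(t^3)$ neighbours or $O(t^3)$ non-neighbours in any graph with no unbalanced induced $2K_{1,t}$. The second treats graphs excluding $F_{t,t}$ minus its isolated vertex, and the third treats $F_{t,t}$ itself. Each of the last two stages analyses the distance layers around a vertex of maximum degree, covers the first layers by four subgraphs, and combines the pieces by general theorems on coverings.

In this note we replace the first stage by a double count, which also brings the cubic bound down to $2t-2$. We replace the other two stages by a single short lemma, applied to a graph and then to a bipartite complement. No connectivity, distance layers or coverings are involved, and the labels can be written down directly.

Several ingredients are due to earlier authors. From \cite{source} we keep the plan of reducing to graphs without double stars, the use of bipartite complements, and the degree comparison in Observation~\ref{obs:deg}. Our choice of an edge is a variant of the choice made there of a vertex of maximum degree and a neighbour of largest degree. The simplification comes from noticing that the two neighbourhoods can be split off from the rest of the graph at once. Labelling by successive deletion, with a short list of exceptions for each vertex, comes from \cite{KNR,ACLZ}. The structure of graphs with nearly nested neighbourhoods was also studied by Reed, Scott and Seymour \cite{RSS}. No result from these papers is assumed in our proofs.

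Section~\ref{sec:pre} fixes the terminology, Section~\ref{sec:implicit} contains the proof and a lower bound, and Section~\ref{sec:con} discusses two questions that the method leaves unanswered.

\section{Preliminaries}
\label{sec:pre}

Graphs are finite and simple, logarithms are binary, and $t,p$ are positive integers. A bipartite graph $G=(A,B,E)$ comes with a fixed bipartition, which its induced subgraphs $G[U]$ inherit. We write $N(v)$ for the set of neighbours of a vertex $v$ and $\deg(v)$ for their number. A {\it non-neighbour} of $v$ is a vertex {\it of the opposite part} that is not adjacent to $v$. The {\it bipartite complement} of $G$ has the same parts as $G$, with neighbours and non-neighbours interchanged.

\subsection{Graph classes}

An {\it unbalanced induced $2K_{1,t}$} in $G$ is given by two vertices $u,v$ of the same part, called its {\it centres}, together with $t$ vertices of $N(u)-N(v)$ and $t$ vertices of $N(v)-N(u)$. The graph $F_{t,p}$ has two vertices $u,v$ in one part. Its other part consists of $t$ vertices adjacent to $u$ only, $p$ vertices adjacent to $v$ only, one vertex adjacent to both, and one adjacent to neither.

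\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,
  b/.style={circle,fill=black,inner sep=1.7pt},
  w/.style={circle,draw,fill=white,inner sep=1.7pt}]
\node[w,label=above:$u$] (u) at (1.5,1.6) {};
\node[w,label=above:$v$] (v) at (4.5,1.6) {};
\node[b] (a1) at (0,0) {};
\node[b] (a2) at (1.6,0) {};
\node[b] (c) at (3,0) {};
\node[b] (b1) at (4.4,0) {};
\node[b] (b2) at (6,0) {};
\node[b] at (7.4,0) {};
\node at (0.8,0) {$\cdots$};
\node at (5.2,0) {$\cdots$};
\node at (0.8,-0.55) {$t$ vertices};
\node at (5.2,-0.55) {$p$ vertices};
\draw (a1)--(u)--(a2) (u)--(c)--(v) (b1)--(v)--(b2);
\end{tikzpicture}
\caption{The forbidden graph $F_{t,p}$}
\label{fig:F}
\end{figure}

We call $G$ {\it $F_{t,p}$-free} if it has no induced copy of $F_{t,p}$ with $u,v$ in one part of $G$ (either one) and all remaining vertices in the other. Forbidding $F_{t,p}$ regardless of the bipartition gives a subclass, so that convention is covered as well. The graph $F_{t,t}$ is isomorphic to its bipartite complement. Hence the class of $F_{t,t}$-free bipartite graphs is closed both under induced subgraphs and under bipartite complements.

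\subsection{Tools}

We say that a vertex $v$ is {\it $d$-uniform} to a set $U$ if $v$ has at most $d$ neighbours in $U$ or at most $d$ non-neighbours in $U$. This property is unchanged by passing to the bipartite complement.

\begin{obs}\label{obs:deg}
Let $u,v$ lie in the same part of a bipartite graph, with $\deg(u)\le\deg(v)$ and $|N(u)-N(v)|\ge t$. Then $u$ and $v$ are the centres of an unbalanced induced $2K_{1,t}$.
\end{obs}

Indeed, the degree condition gives $|N(v)-N(u)|\ge|N(u)-N(v)|\ge t$.

\section{Implicit representations}
\label{sec:implicit}

\subsection{$F_{t,p}$-free bipartite graphs}

We begin with graphs that contain no double star.

\begin{lemma}\label{lem:count}
Every non-empty bipartite graph $H=(A,B,E)$ with no unbalanced induced $2K_{1,t}$ has a vertex that is $(2t-2)$-uniform to $V(H)$.
\end{lemma}

\begin{proof}
If one part is empty, any vertex will do. Otherwise, let $x$ have maximum degree in $A$ and let $y$ have minimum degree in $B$. Put $Y:=N(y)$ and $Z:=B-N(x)$. By Observation~\ref{obs:deg}, every $a\in Y$ satisfies $|N(a)-N(x)|\le t-1$, so it has at most $t-1$ neighbours in $Z$. Likewise, every $z\in Z$ satisfies $|N(y)-N(z)|\le t-1$, so it has at most $t-1$ non-neighbours in $Y$. Counting the adjacent and the non-adjacent pairs in $Y\times Z$, we get
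\[
|Y|\,|Z|\le (t-1)|Y|+(t-1)|Z|\le (2t-2)\max\{|Y|,|Z|\}.
\]
Hence $|Y|\le 2t-2$ or $|Z|\le 2t-2$, and $y$ or $x$ is the required vertex.
\end{proof}

The second lemma is used to reduce the general case to this one.

\begin{lemma}\label{lem:edge}
Every non-empty $F_{t,t}$-free bipartite graph $H=(A,B,E)$ has a non-empty set of vertices $S$ such that
\begin{itemize}
\item[(1)] any two distinct vertices of $S$ in the same part have a common neighbour;
\item[(2)] every vertex of $S$ is $(t-1)$-uniform to $V(H)-S$.
\end{itemize}
\end{lemma}

\begin{proof}
If $H$ has no edges, let $S$ consist of a single vertex. Otherwise, choose an edge $xy$, with $x\in A$ and $y\in B$, that maximises $\deg(x)+\deg(y)$, and put
\[
S:=N(x)\cup N(y).
\]
Then (1) holds, the common neighbour being $x$ or $y$.

By symmetry, it is enough to check (2) for $u\in N(y)$. Since $uy$ is an edge, $\deg(u)\le\deg(x)$. If (2) fails for $u$, then $u$ has at least $t$ neighbours and a non-neighbour $z$ in $B-S=B-N(x)$. By Observation~\ref{obs:deg}, $u$ and $x$ are the centres of an unbalanced induced $2K_{1,t}$. Their common neighbour $y$ and their common non-neighbour $z$ extend it to an $F_{t,t}$, a contradiction.
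\end{proof}

\begin{theorem}\label{thm:main}
The $n$-vertex $F_{t,t}$-free bipartite graphs can be represented with labels of $(4t-1)\lceil\log n\rceil+4$ bits. Consequently, for all $t$ and $p$, the $F_{t,p}$-free bipartite graphs admit an implicit representation.
\end{theorem}

\begin{proof}
An $F_{t,p}$-free graph is $F_{s,s}$-free for $s=\max\{t,p\}$, so only the first statement needs proof. Let $G$ be an $F_{t,t}$-free bipartite graph on $n$ vertices. We order its vertices in three steps.
\begin{enumerate}
\item Apply Lemma~\ref{lem:edge} to $G$, delete the set obtained, and repeat until nothing is left. This partitions $V(G)$ into sets $S_1,S_2,\ldots$

\item For each $i$, do the same with the bipartite complement of $G[S_i]$. This partitions $S_i$ into sets $S_{i,1},S_{i,2},\ldots$

\item Any two distinct vertices of $S_{i,j}$ in the same part have a common neighbour in $G$ by step~1, and a common non-neighbour in $G$ by step~2. So $G[S_{i,j}]$ has no unbalanced induced $2K_{1,t}$, as one would extend to an $F_{t,t}$ in $G$. Order $S_{i,j}$ by repeatedly deleting a vertex given by Lemma~\ref{lem:count}.
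\end{enumerate}
List the ordered sets $S_{i,j}$ in lexicographic order of $(i,j)$, and identify each vertex with its position in the resulting list, from $0$ to $n-1$.

For $v\in S_{i,j}$, let $b$ be the last vertex of $S_{i,j}$ and $c$ the last vertex of $S_i$. The vertices after $v$ form three, possibly empty, intervals
\[
(v,b],\qquad (b,c],\qquad (c,n-1].
\]
By steps 3, 2 and 1 respectively, $v$ is $(2t-2)$-uniform to the first interval and $(t-1)$-uniform to each of the other two. We can therefore assign to each interval a default answer, ``adjacent'' or ``non-adjacent'', so that the defaults are wrong for at most $4t-4$ vertices of the part opposite to $v$ in total. Call these vertices the {\it exceptions} of $v$. The label of $v$ consists of
\begin{itemize}
\item one bit for the part containing $v$ and three bits for the defaults;
\item the numbers $v$, $b$ and $c$;
\item the list of exceptions, padded with copies of $v$ to length $4t-4$.
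\end{itemize}
This takes $(4t-1)\lceil\log n\rceil+4$ bits.

Two vertices of the same part are non-adjacent. For vertices $v<w$ of different parts, the decoder finds which interval of $v$ contains $w$. It returns the default of that interval, reversed if $w$ is an exception of $v$.
\end{proof}

\subsection{The length of the labels}

A standard count shows that Theorem~\ref{thm:main} is optimal up to an absolute constant factor.

\begin{prop}
Fix $t$. Any labelling of the $n$-vertex $F_{t,t}$-free bipartite graphs needs labels of at least $(t/2-o(1))\log n$ bits, as $n\to\infty$ through multiples of $2t$.
\end{prop}

\begin{proof}
Let $n=2tm$. Take two parts of $tm$ vertices, split each into $t$ groups of size $m$, and place a perfect matching between every two groups in different parts. This gives $(m!)^{t^2}$ distinct $t$-regular graphs on the same vertex set. They are $F_{t,t}$-free, because $F_{t,t}$ has vertices of degree $t+1$. The labels determine the graph, so labels of at most $\ell$ bits require $2^{(\ell+1)n}\ge(m!)^{t^2}$. Hence $\ell+1\ge t\log(m!)/(2m)=(t/2-o(1))\log n$.
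\end{proof}

\section{Conclusion}
\label{sec:con}

We have shown that the theorem of \cite{source} on $F_{t,p}$-free bipartite graphs follows from two elementary extremal choices, and that the optimal label length for $F_{t,t}$-free bipartite graphs is $\Theta(t\log n)$ for large $n$.

Both lemmas apply Observation~\ref{obs:deg} in both parts of the graph. The proof therefore does not answer the question, raised in \cite{source}, of whether an implicit representation exists when $F_{t,p}$, or even the unbalanced $2K_{1,2}$, is forbidden only with its centres in one prescribed part. Nor does it settle the case of $P_7$-free bipartite graphs, the only case with a single forbidden induced subgraph left undecided there.

\end{document}
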